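\documentclass[11pt]{article}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\mathrm{div}}

\title{\bf Exact cloaking from finitely many incident waves\\ with a homogeneous isotropic material}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study time-harmonic scattering by a non-absorbing inclusion in $\RR^d$, $d\ge2$. Given any such inclusion and any finite family of incident waves, at one or several frequencies, we construct a coating for which all the scattered fields vanish identically outside. The coating is isotropic and fits in an arbitrarily thin annulus. It can be made of finitely many shells of a single homogeneous material, of any sufficiently large refractive index. It can also be given a smooth index $q\ge1$. More generally, the coated inclusion can reproduce exactly the scattered fields of any other inclusion. In particular, no smooth medium is determined by finitely many incident waves, even with complete and exact exterior measurements. These results follow from an extension theorem which says that Green's identity is the only constraint on finitely many waves given near a sphere.

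\section{Introduction}

An inhomogeneity is non-scattering for an incident wave when it leaves this wave unchanged in the exterior. What is possible depends strongly on whether the propagation is modelled by
\begin{equation}\label{iso}
\Delta u+k^2qu=0
\end{equation}
or by
\begin{equation}\label{aniso}
\div(A\nabla u)+k^2qu=0 .
\end{equation}
For \eqref{aniso}, Chesnel, Haddar, Li and Xiao \cite{CHLX} give many non-scattering examples. Some of them, obtained by changes of variables, are invisible to all incident waves. This requires anisotropy: in \eqref{iso}, the responses to all plane waves at one frequency determine $q$ \cite{SU,Buk,BIY}. Most results for \eqref{iso} are in fact obstructions. Corners scatter every wave \cite{BPS}, other singularities scatter every wave that does not vanish there \cite{CV}, and convex homogeneous planar inclusions scatter every plane wave \cite{HV}. We refer to \cite{CVs} for a survey.

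An observer can only send finitely many waves. This leaves open whether an isotropic material can be exactly invisible to a \emph{prescribed finite family} of waves, and whether it can hide a \emph{prescribed object} from them. The problem is not finite dimensional, since each wave has a whole far-field pattern to be cancelled. The goal of this article is to show that both questions have a positive answer.

We first fix the setting. Let $d\ge2$ and $0<R_0<R_1$, and let $B_R$ be the ball of radius $R$ centred at the origin. An \emph{inclusion} is a pair $(A,q)$ of real bounded coefficients, equal to $(\Id,1)$ outside a compact subset of $B_{R_0}$, with $A$ symmetric and $A$, $q$ uniformly positive. We assume that \eqref{aniso} has no non-zero compactly supported solution. By unique continuation this holds, for instance, if $d=2$ or if $A$ is Lipschitz. An \emph{incident field} of frequency $k>0$ is a solution of $\Delta u_i+k^2u_i=0$ in a neighbourhood of $\overline{B_{R_1}}$. Plane waves, Herglotz waves and exterior point sources are examples. The \emph{scattered field} is the unique $u_s\in \mathrm H^1_{\rm loc}(\RR^d)$ such that
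\begin{equation}\label{scat}
\begin{array}{|l}
\div(A\nabla u_s)+k^2qu_s=-\div((A-\Id)\nabla u_i)-k^2(q-1)u_i\quad\mbox{in }\RR^d,\\[3pt]
u_s\mbox{ satisfies the Sommerfeld radiation condition.}
\end{array}
\end{equation}

\begin{definition}
A coating is a bounded function $c\ge0$, $c\not\equiv0$, with compact support in $\{R_0<|x|<R_1\}$. The coated inclusion is $(A,q+c)$. The coating is smooth if $c\in\mathscr C^\infty$. It is homogeneous of index $q_0$ if $c=(q_0-1)\chi_\Sigma$, where $\Sigma$ is a finite union of nested shells with disjoint closures, each bounded by two real-analytic radial graphs over the unit sphere.
\end{definition}

\begin{theorem}\label{main}
Let $(A,q)$ and $(\tilde A,\tilde q)$ be two inclusions. Consider finitely many incident fields, with equal or different frequencies. There is a smooth coating $c$ such that, for each of these fields, the scattered fields of $(A,q+c)$ and of $(\tilde A,\tilde q)$ coincide in $\RR^d\setminus B_{R_1}$. For every sufficiently large $q_0$, there is also a homogeneous coating of index $q_0$ with this property.
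\end{theorem}

Let us point out three special cases.
\begin{itemize}
\item[-] For $(\tilde A,\tilde q)=(\Id,1)$, the coating is an exact cloak. All the given frequencies are non-scattering in the sense of \cite{CHLX}, and all the given waves are non-scattering incident fields.
\item[-] If moreover $(A,q)=(\Id,1)$, we obtain a body of constant index, with cavities, which is invisible to any prescribed finite set of plane waves and point sources.
\item[-] For $A=\tilde A=\Id$, no smooth index $\tilde q$ is determined, among smooth indices with contrast supported in $B_{R_1}$, by finitely many incident waves. Such data put no restriction at all on the medium in a smaller ball.
\end{itemize}
Theorem \ref{main} is a consequence of the following extension result.

\begin{theorem}\label{ext}
Let $(A,q)$ be an inclusion and $\cK\subset(0,+\infty)$ a finite set. For $k\in\cK$, let $\cU_k$ be a finite dimensional space of real solutions of $\Delta u+k^2u=0$ in an open annulus containing $\partial B_{R_1}$. Assume that
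\begin{equation}\label{flux}
\int_{\partial B_{R_1}}(u\,\partial_rv-v\,\partial_ru)\,ds=0\qquad\mbox{for all }u,v\in\cU_k .
\end{equation}
Then there is a smooth coating $c$ such that every $u\in\cU_k$, $k\in\cK$, coincides near $\partial B_{R_1}$ with a solution of $\div(A\nabla u)+k^2(q+c)u=0$ in $B_{R_1}$. For every sufficiently large $q_0$, the same holds with a homogeneous coating of index $q_0$.
\end{theorem}

By Green's formula, condition \eqref{flux} is also necessary. To deduce Theorem \ref{main}, let $\cU_k$ be spanned by the real and imaginary parts of the total fields $u_i+\tilde u_s$ of $(\tilde A,\tilde q)$ at frequency $k$. Since $\tilde A$, $\tilde q$ are real and $\tilde A$ is symmetric, \eqref{flux} holds. Let $u$ be the extension of $u_i+\tilde u_s$ given by Theorem \ref{ext}. The function equal to $u-u_i$ in $B_{R_1}$ and to $\tilde u_s$ outside solves \eqref{scat} for the coated inclusion, which proves Theorem \ref{main}.

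The closest earlier work that we know is that of Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BCN}. They construct isotropic media whose far fields vanish for finitely many incident directions and \emph{finitely many observation directions}, the forward direction being excluded. Beyond radial media, exact non-scattering for \eqref{iso} has been obtained for one suitable real wave. This was done with contrasts on quadrature domains in \cite{KLSS}, and with non-circular inclusions and a radial wave by Cakoni and Levitin (see the account in \cite{Opt}). For one plane wave, a complex index imitating an obstacle is built in \cite{Eq}. The exact cloaks of transformation optics \cite{GLU,PSS} are singular and anisotropic, and their isotropic versions \cite{GKLU} are approximate. The coatings of \cite{AE,AKLL,DLT} cancel finitely many multipole coefficients, and the neutral inclusions of \cite{MS} concern uniform static fields. In the opposite direction, finitely many measurements do determine a potential lying in a known finite dimensional space \cite{AS}.

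We prove Theorem \ref{ext} by continuing the Cauchy data inwards and using the index as a control. Section \ref{s2} sets up spaces in which this continuation is bounded, and shows that infinitely thin shells can be replaced by true materials. The coating has three parts. An outer \emph{filter} (Section \ref{s3}) brings the waves close to well chosen finite sums of spherical harmonics. A \emph{resonator} (Section \ref{s4}) carries these sums to states with zero trace, and its small deformations can correct any small error compatible with \eqref{flux}, on all the waves at once. An inner \emph{mirror} (Section \ref{s5}) turns the effect of the inclusion into such an error. Combining approximate and local exact controllability is a classical strategy; see \cite{MN} for the simultaneous control of Schr\"odinger equations. Prescribing eigenvalues in a stable way with weakly coupled cells is an idea we take from \cite{CdV}.

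\medskip\noindent
Note: $\Sp$ is the unit sphere and $\langle\cdot,\cdot\rangle$ is the bilinear product of $\mathrm L^2(\Sp)$. We write $\cH_n$ for the real spherical harmonics of degree $n\in\NN=\{0,1,\dots\}$, identified with homogeneous harmonic polynomials, and $\Pi_n$ for the projection on $\cH_n$. The operators $N$ and $\Lambda$ act on $\cH_n$ as multiplication by $n$ and by $\lambda_n:=n+(d-2)/2$.

\section{Continuation of Cauchy data through thin shells}\label{s2}

\subsection{Functional framework}

Let $R\in(R_0,R_1)$, to be fixed in Section \ref{s3}. Write $x=r\omega$ with $\omega\in\Sp$ and $r=Re^{-t}$, so that $t$ increases inwards. Set $T:=\log(R/R_0)$. With $y=r^{(d-2)/2}u$, equation \eqref{iso} becomes
\begin{equation}\label{ode}
y''-\Lambda^2y+k^2Wy=0,\qquad W=r^2q,
\end{equation}
where $'=\partial_t$. The background medium is $W=r^2$. The Wronskian $\langle y_1,y_2'\rangle-\langle y_1',y_2\rangle$ of two solutions does not depend on $t$, and \eqref{flux} says that it vanishes on $\cU_k$.

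For $\tau>0$, let $X_\tau$ be the space of functions on $\Sp$ such that
\[
\|f\|_\tau:=\frac{\kappa}{1-e^{-\tau}}\sum_{n\ge0}e^{n\tau}\|\Pi_nf\|_{\mathrm H^d(\Sp)}<+\infty .
\]
We use the same notation for the real space and for its complexification. Recall that $\mathrm H^d(\Sp)$ is an algebra on which the $\Pi_n$ have norm one, and that $\Pi_n(\cH_a\cH_b)=0$ unless $|a-b|\le n\le a+b$. Consider the product
\[
f*_sg:=e^{-sN}\big(e^{sN}f\cdot e^{sN}g\big)=\sum_{a,b}\ \sum_{n\le a+b}e^{s(a+b-n)}\,\Pi_n(\Pi_af\,\Pi_bg).
\]
Summing a geometric series in $a+b-n$, we see that $*_s$ is a bounded bilinear map on $X_\tau$ which depends holomorphically on $s$ for $\mathrm{Re}\,s<\tau$. We fix $\kappa=\kappa(d)$ so large that
\[
\|fg\|_\tau\le\|f\|_\tau\|g\|_\tau\qquad\mbox{and}\qquad\sup_\Sp|e^{sN}f|\le\|f\|_\tau\quad\mbox{for }\mathrm{Re}\,s\le\tau .
\]
At time $t<T$, Cauchy data are measured in
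\[
E_t:=\{(y,y')\,|\,(1+N)y\in X_{T-t},\ y'\in X_{T-t}\}.
\]
The \emph{transfer operator} of a medium on $[t_-,t_+]$, $t_+<T$, maps Cauchy data at $t_-$ to Cauchy data at $t_+$. We allow $W$ to be a measure in $t$. An atom $w(\omega)\delta_\tau$ acts by
\begin{equation}\label{kick}
(y,y')\mapsto(y,\,y'-k^2wy),
\end{equation}
and atoms at $t_\pm$ are counted in the transfer operator.

\begin{lemma}\label{radial}
If $W$ is a finite positive measure on $[t_-,t_+]$, independent of $\omega$, its transfer operator is bounded from $E_{t_-}$ to $E_{t_+}$. The bound is uniform when the mass of $W$ is bounded. Weak convergence of such measures implies norm convergence of the transfer operators.
\end{lemma}

\begin{proof}
In degree $n$, use the unknown $e^{-n(t-t_-)}((1+n)y,y')$. For $W=0$, the forward solution operator is bounded uniformly in $n$. The term containing $W$ carries a factor $(1+n)^{-1}$. By Gronwall's lemma, it changes the solution operator by $O((1+n)^{-1})$, with a constant controlled by the mass. This proves the bound and reduces the last claim to a fixed $n$. For fixed $n$, $y$ solves a Volterra equation with the continuous kernel $\sinh(\lambda_n(t-t'))/\lambda_n$, and one passes to the limit with Ascoli's theorem.
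\end{proof}

\noindent When $W$ is holomorphic in $t$, the same Gronwall bound holds along complex segments on which $\mathrm{Re}\,t$ does not decrease.

\begin{definition}
An ideal medium on $[t_-,t_+]$ is a measure
\[
W=W^\circ+\sum_{j=1}^J\gamma_j\,\psi_j(\omega)\,\delta_{\tau_j},\qquad \gamma_j>0,\qquad\|\psi_j\|_{T-\tau_j}<1/4,
\]
where the $\tau_j$ are distinct and $W^\circ$ is a finite measure, independent of $\omega$, with $W^\circ\ge r^2dt+\sum_j\gamma_j\delta_{\tau_j}$.
\end{definition}

\noindent Its transfer operator $U_k(\psi):E_{t_-}\to E_{t_+}$ is a finite product of operators from Lemma \ref{radial} and of maps \eqref{kick}. It is therefore bounded and polynomial in $\psi=(\psi_j)$, and it preserves Wronskians.

\subsection{Replacing ideal shells by materials}

\begin{proposition}\label{thick}
Fix $W^\circ$, $\gamma_j$ and $\tau_j\in(t_-,t_+)$ as above, and let $\eta>0$. There are operators $\tilde U_k(\psi):E_{t_-}\to E_{t_+}$, $k\in\cK$, holomorphic for $\|\psi_j\|_{T-\tau_j}<1/4$, and for real $\psi$ there are indices $q_\psi\ge1$, equal to $1$ near $t_\pm$, such that:
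\begin{itemize}
\item[-] $\|\tilde U_k(\psi)-U_k(\psi)\|\le\eta$ for all $\psi$;
\item[-] for real $\psi$, each $\mathbf y\in E_{t_-}$ is the Cauchy datum of an $\mathrm H^2$ solution of \eqref{ode} with $q=q_\psi$, whose Cauchy datum at $t_+$ is $\tilde U_k(\psi)\mathbf y$.
\end{itemize}
One can take $q_\psi$ smooth. For every large $q_0$, one can instead take $q_\psi-1$ homogeneous of index $q_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{radial}, we may replace $W^\circ-r^2dt-\sum\gamma_j\delta_{\tau_j}$ by a finite sum of positive atoms at new interior points. It then suffices to treat one atom, that is,
\[
W=r^2dt+\gamma(1+\psi)\delta_\tau,\qquad t_-<\tau<t_+ .
\]
We may take the interval so short that the Dirichlet problem for the background equation is coercive. Let $X=X_{T-\tau}$. Let $U^0(t,t')$ be the background transfer operator and $y^0$ the background solution with datum $\mathbf y$ at $t_-$. Set
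\[
K(s)f:=U^0(t_+,\tau+s)(0,e^{sN}f).
\]
By the observation following Lemma \ref{radial}, $K(s):X\to E_{t_+}$ is bounded and holomorphic for complex $s$ near $0$. For an index $q$, Duhamel's formula gives the Cauchy datum at $t_+$ as
\begin{equation}\label{duh}
U^0(t_+,t_-)\mathbf y-k^2\int K(s)\,e^{-sN}\big[r^2(q-1)y\big](\tau+s)\,ds .
\end{equation}
For the ideal medium, the integral is replaced by $\gamma K(0)[(1+\psi)y^0(\tau)]$. We shall recover this value up to $O(h)$, uniformly in $\psi$ and in $\|\mathbf y\|\le1$, with a layer of thickness of order $h$.

\emph{Smooth index.} Let $\rho_h\ge0$ be smooth, supported in $(-h,h)$, with integral one. At $t=\tau+s$, set
\[
r^2(q_\psi-1)=\gamma\rho_h(s)(1+e^{sN}\psi).
\]
After conjugation by $e^{-sN}$, Duhamel's formula is a Volterra equation in the fixed space $E_\tau$, with kernel bounded by $C\rho_h(s)$. Its solution is holomorphic in $\psi$ and bounded uniformly in $h$. Put $z(s):=e^{-sN}y(\tau+s)$. Then $z'=e^{-sN}(y'-Ny)$ is bounded in $X$, and $y=y^0$ for $s\le-h$. Hence
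\begin{equation}\label{zz}
z(s)=y^0(\tau)+O(h)\quad\mbox{in }X,\qquad|s|\le h .
\end{equation}
The integral in \eqref{duh} equals $\gamma\int\rho_h(s)K(s)[(1+\psi)*_sz(s)]\,ds$, which has the required value.

\emph{Homogeneous index.} Define $h$ by $(q_0-1)r(\tau)^2h=\gamma$, so that $h\to0$ as $q_0\to+\infty$. By Rouch\'e's theorem, the equation
\[
s=h\,(e^{sN}\psi)(\omega)
\]
has exactly one root $s(\omega)$ in $|s|<h/2$, and this root is simple. For real $\psi$, it is real and analytic in $\omega$. We take $q_\psi=q_0$ in the shell $\Sigma=\{-h<t-\tau<s(\omega)\}$ and $q_\psi=1$ elsewhere.

Let $\tilde y$ be the solution with datum $\mathbf y$ for the radial index equal to $1$ for $t<\tau-h$ and to $q_0$ afterwards. Continue it holomorphically to $|s|\le h$ along segments starting at $s=-h$. Since $q_0h$ is bounded, the Gronwall bound is uniform, and $z(s):=e^{-sN}\tilde y(\tau+s)$ satisfies \eqref{zz} for complex $s$. We define $\tilde U_k(\psi)\mathbf y$, degree by degree, as \eqref{duh} with $\tilde y$ in place of $y$.

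We split the integral over $(-h,s(\omega))$ at $0$. The first part is $\gamma K(0)y^0(\tau)+O(h)$. For the second part we use Lagrange's formula, valid for $F$ holomorphic near $|s|\le h/2$:
\[
\int_0^{s(\omega)}F(s)\,ds=\sum_{p\ge1}\frac1{2\pi ip}\oint_{|s|=h/2}F(s)\Big(\frac{h\,(e^{sN}\psi)(\omega)}{s}\Big)^pds .
\]
Applying it for each $\omega$ and each degree, we find that the second part equals
\[
(q_0-1)\sum_{p\ge1}\frac1{2\pi ip}\oint_{|s|=h/2}r(\tau+s)^2\,K(s)\big[\underbrace{\psi*_s\cdots*_s\psi}_{p}*_s\,z(s)\big]\Big(\frac hs\Big)^pds .
\]
For small $h$, the norm of $*_s$ is at most $3/2$. The $p$-th term is thus $O((3/4)^p)$ in $E_{t_+}$, and the sum is holomorphic in $\psi$. Setting $s=0$ in $r$, $K$ and $*_s$, and using \eqref{zz}, changes the sum by $O(h)$. After this only the term $p=1$ remains, and it equals $\gamma K(0)[\psi y^0(\tau)]$. This proves the estimate.

It remains to produce a true solution when $\psi$ is real. Let $y\in \mathrm H^2$ solve
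\[
y''-\Lambda^2y+k^2r^2y=-k^2r^2(q_0-1)\chi_\Sigma\,\tilde y\qquad\mbox{in }(t_-,t_+)\times\Sp,
\]
with Dirichlet data given by the first components of $\mathbf y$ and $\tilde U_k(\psi)\mathbf y$. By uniqueness in each degree, its Cauchy data are $\mathbf y$ and $\tilde U_k(\psi)\mathbf y$. In the connected set $\{t_-<t<\tau+s(\omega)\}$, the difference $y-\tilde y$ solves the background equation, and it vanishes for $t<\tau-h$. By analyticity, $y=\tilde y$ in $\Sigma$. So $y$ solves \eqref{ode} with $q=q_\psi$.
\end{proof}

\section{Reduction to finitely many spherical harmonics}\label{s3}

From now on we work under the assumptions of Theorem \ref{ext}, with $\ell_k:=\dim\cU_k\ge1$. We begin by fixing $R$.

The times $t$ at which some non-zero element of $\cU_k$ has zero trace have no accumulation point in the annulus. Otherwise we would find distinct $t_j\to t_*$ and normalised $y_j\to y$ in $\cU_k$ with $y_j(t_j)=0$. Then $y(t_*)=0$, and \eqref{flux} gives $\langle y(t_j),y_j'(t_j)\rangle=0$. Dividing by $t_j-t_*$ and passing to the limit, we get $y'(t_*)=0$. Hence $y=0$, a contradiction.

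We can thus choose $R<R_1$, close to $R_1$, such that $y\mapsto y(0)$ is injective on each $\cU_k$. By separation of variables, there is $T_0>0$ such that the Cauchy data of the elements of $\cU_k$ are continuous in $t$ near $0$ with values in $X_{T_0}^2$. Increasing $R_0$, which only strengthens the conclusion, we assume that $T<T_0$.

\begin{proposition}\label{filter}
There are a finite set $\cM\subset\NN$ and spaces $\cV_k\subset\bigoplus_{m\in\cM}\cH_m$ of dimension $\ell_k$ with the following properties.
\begin{itemize}
\item[(i)] If $z\in\CC^d\setminus\{0\}$ and $f\in\cV_k\otimes\CC$, $f\ne0$, then $(\Pi_mf)(z)\ne0$ for some $m$.
\item[(ii)] The numbers $\lambda_m/k$, $(k,m)\in\cK\times\cM$, are pairwise distinct.
\item[(iii)] Let $(f^k_a)_a$ be bases of the $\cV_k$ and let $\eta>0$. There are $t_0\in(-\eta,0)$, an ideal medium on $[t_0,0]$, and bases of the $\cU_k$ whose Cauchy data at $t_0$ are transferred to within $\eta$ of the $(0,f^k_a)$ in $E_0$.
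\end{itemize}
\end{proposition}

\subsection{Operators produced by strong shells}

We say that a family $(Q_k)_{k\in\cK}$ of differential operators on $\Sp$ is \emph{attainable} if the following holds. For all $\tau'>\tau>0$ and $\eta>0$, there are an ideal medium on some $[t_0,0]$ with $|t_0|<\eta$, and non-zero reals $c_k$, such that $c_kU_k$ is within $\eta$ of the map $(y,y')\mapsto(0,Q_ky)$ in $\mathcal L(X_{\tau'}^2,X_\tau^2)$. The media used below have piecewise constant density at least $R_1^2$, so they can be translated in $t$.

\begin{lemma}\label{att}
The identity is attainable. If $(Q_k)$ is attainable, then so are:
\begin{itemize}
\item[-] $((1+\psi)Q_k)$, for every real polynomial $\psi$ with $\|\psi\|_T<1/4$;
\item[-] $(D_kQ_k)$, for every $k_0\in\cK$ and $c\in\RR$, where $D_k=\Lambda^2/k^2-c$ if $k/k_0$ is an integer, and $D_k=\Id$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
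Divided by $-k^2\gamma$, the action of the atom $\gamma(1+\psi)\delta$ tends to $(y,y')\mapsto(0,(1+\psi)y)$ as $\gamma\to+\infty$. With $\psi=0$, this proves the first claim.

Next, append to a given medium a cell of length $h$ on which $W$ is constant, followed by such an atom. The cell sends $(0,f)$ to a datum whose first component is
\begin{equation}\label{cell}
h\,\sigma\big(h^2(k^2W-\Lambda^2)\big)f,\qquad\sigma(\zeta):=\frac{\sin\sqrt\zeta}{\sqrt\zeta}.
\end{equation}
The entire function $\sigma$ has simple zeros at $\pi^2j^2$, $j\ge1$, and no others. Moreover $|\sigma(\zeta)|,|\sigma'(\zeta)|\le e^{|\zeta|^{1/2}}$. For fixed $W$, the multiplier \eqref{cell} divided by $h$ tends to $1$ in each degree as $h\to0$. For $W=c+\pi^2/(k_0h)^2$, the argument of $\sigma$ is
\[
\pi^2k^2/k_0^2-h^2k^2(\Lambda^2/k^2-c).
\]
We divide by $h^3$ if $k/k_0$ is an integer and by $h$ otherwise. The multiplier then tends in each degree to a non-zero constant times $D_k$. In all cases it is bounded by $C(1+n)^2e^{hn}$ in degree $n$, so the convergence holds in $\mathcal L(X_{\tau'},X_\tau)$ whenever $\tau'>\tau$. To conclude, choose first $h$ small, then $\gamma$ large, and finally a sufficiently accurate medium for $(Q_k)$.
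\end{proof}

Only polynomials in $\Lambda^2$ with real zeros arise in this way. They are enough to damp all high degrees.

\begin{lemma}\label{poly}
Let $\zeta_0,\eps,\eta>0$. There is a real polynomial $P$ with only real zeros such that $P\ge1$ on $(-\infty,\zeta_0]$ and $|P(\lambda_n^2/k^2)|\le\eta e^{\eps n}$ whenever $k\in\cK$ and $\lambda_n^2/k^2>\zeta_0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the sum of unit masses at $\pm\sqrt{\zeta_0}$ and of masses $e^{-2\eps n}$ at the points $\pm\lambda_n/k$ with $\lambda_n^2/k^2>\zeta_0$. It has a finite exponential moment, so polynomials are dense in $\mathrm L^2(\mu)$. Approximate the indicator function of $\{\pm\sqrt{\zeta_0}\}$, take the even part and normalise. This gives a polynomial
\[
P(\zeta)=\prod_j\big(1-\alpha_j(\zeta-\zeta_0)\big),\qquad\alpha_j\in\CC,
\]
which satisfies the upper bound. Now replace each $\alpha_j$ by $\max(\mathrm{Re}\,\alpha_j,0)$. This does not increase $|P|$ on $(\zeta_0,+\infty)$, and it gives the other two properties.
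\end{proof}

\subsection{Mixing the harmonics}

The next lemma is the source of property (i). Let $\mathcal P_M:=\bigoplus_{n\le M}\cH_n$.

\begin{lemma}\label{mix}
Let $M\in\NN$. There are finitely many $\psi_i\in\cH_{n_i}$ such that, for all $z\in\CC^d\setminus\{0\}$ and all non-zero $f\in\mathcal P_M\otimes\CC$, one has $\Pi_m(\psi_if)(z)\ne0$ for some $i$ and $m$. Each $n_i$ can be required to exceed any bound depending on $n_1,\dots,n_{i-1}$.
\end{lemma}

\begin{proof}
Suppose that $\psi_1,\dots,\psi_j$ have been chosen, with $j\ge0$. Let $\mathcal Z_j$ be the algebraic set of pairs $(z,f)$ such that $\Pi_m(\psi_if)(z)=0$ for all $m$ and all $i\le j$. Assume that it contains a pair with $z\ne0$ and $f\ne0$.

Take $m$ as large as we wish, and let $Z\in\cH_m\otimes\CC$ satisfy $\langle Z,Y\rangle=Y(z)$ for all $Y\in\cH_m$. There is $\xi\in\CC^d$ with $\xi\cdot\xi=0$ and $\xi\cdot z\ne0$. Since $(\xi\cdot x)^m$ is harmonic, $Z\ne0$. By analyticity $fZ\not\equiv0$ on $\Sp$, so $\langle fZ,\psi_{j+1}\rangle\ne0$ for some $\psi_{j+1}\in\cH_n$ with $|n-m|\le M$. This means that $\Pi_m(\psi_{j+1}f)(z)\ne0$, and hence $\mathcal Z_{j+1}\subsetneq\mathcal Z_j$. A strictly decreasing sequence of algebraic sets is finite, so the process stops.
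\end{proof}

\begin{proof}[Proof of Proposition \ref{filter}]
Fix $\tau\in(T,T_0)$ and $\eps>0$ with $\tau+|\cK|\eps<T_0$. Choose $\zeta_0$ so large that, for each $k$, the components of $y(0)$ in the degrees with $\lambda_n^2/k^2\le\zeta_0$ determine $y\in\cU_k$. Call these degrees low, and let $M$ bound all of them.

Let $P$ be given by Lemma \ref{poly}, with $\eta\le1$. Apply Lemma \ref{att} for each zero $c$ of $P$ and each $k_0\in\cK$. We find that $(P(\Lambda^2/k^2)^{j_k})_k$ is attainable, for some integers $1\le j_k\le|\cK|$. This operator multiplies the low components of $y(0)$ by numbers at least $1$. It maps the rest of $y(0)$ to a function of norm at most $C\eta\|y(0)\|_{T_0}$ in $X_\tau$. By compactness, along a sequence $\eta\to0$, the images of suitable bases of $\cU_k$ converge in $X_\tau$ to a basis of some space $\cV_k^0\subset\mathcal P_M$ of dimension $\ell_k$.

Take the $\psi_i$ of Lemma \ref{mix} and let $\cM$ be the union of the sets $\{n_i-M,\dots,n_i+M\}$. We choose $n_1$ and the ratios $n_{i+1}/n_i$ large. Then these sets are disjoint, and $\lambda_m/k>\lambda_M/k_0$ for all $m\in\cM$ and $k,k_0\in\cK$. Moreover each ratio $\lambda_m/\lambda_{m'}$, $m,m'\in\cM$, is very close to $1$, very large or very small. This gives (ii).

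Let $\psi$ be a small non-zero multiple of $\sum_i\psi_i$. Multiply by $1+\psi$, and then apply the operators $D_k$ with $c=\lambda_n^2/k_0^2$ for all $n\le M$ and $k_0\in\cK$. These last operators remove the degrees $n\le M$ and act by non-zero factors on the degrees in $\cM$. Let $\cV_k$ be the image of $\cV^0_k$. For $|m-n_i|\le M$, the component of degree $m$ of the image of $f$ is a non-zero multiple of $\Pi_m(\psi_if)$. Lemma \ref{mix} thus gives $\dim\cV_k=\ell_k$ and (i). All the operations are attainable and the Cauchy data are continuous at $t=0$, which gives (iii).
\end{proof}

\section{A resonator with a controllable response}\label{s4}

In this section we construct a radial medium on some $[0,t_1]$ which transfers the data $(0,f)$, $f\in\cV_k$, to data with zero trace. We then show that non-radial perturbations move these traces in all the directions allowed by conservation of the Wronskian. We write
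\[
X:=X_{T-t_1},\qquad Y:=(1+N)^{-1}X,\qquad\mathbf Y:=\prod_{k\in\cK}Y^{\ell_k}.
\]
We denote by $\Theta=(\Theta_k)$ a family of real antisymmetric matrices of sizes $\ell_k$.

\begin{proposition}\label{res}
For every small $t_1>0$, there are bases $(f_a^k)$ of the $\cV_k$, families $g^k=(g_a^k)_{a\le\ell_k}$ of real polynomials, and a family of ideal media
\[
W^\circ+\gamma_0\sum_j\psi_j\delta_{\tau_j}\quad\mbox{on }[0,t_1],\qquad0<\tau_j<t_1,
\]
with $W^\circ$ equal to a constant $W_*$ near $t_1$, such that the following holds. Let $y^k_a(t;\psi)$ be the solution of \eqref{ode} with datum $(0,f_a^k)$ at $t=0$, and set
\[
\mathcal F_0(\psi,\Theta):=\big(y^k(t_1;\psi)-\Theta_kg^k\big)_{k\in\cK}\in\mathbf Y .
\]
Then $\mathcal F_0(0,0)=0$ and $d\mathcal F_0(0,0)$ is surjective. Moreover, the matrices $(-\langle g_a^k,\partial_ty_b^k(t_1;0)\rangle)_{a,b}$ are within $1/4$ of the identity in operator norm.
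\end{proposition}

\subsection{The radial medium}

Let $p=|\cK||\cM|$ and divide $[0,t_1]$ into $p+1$ cells of length $h$. The first $p$ cells are labelled by $(k,m)\in\cK\times\cM$. On cell $(k,m)$ we take $W$ equal to a constant $W_{k,m}$ close to
\[
W^0_{k,m}:=(\pi^2/h^2+\lambda_m^2)/k^2 .
\]
We have
\[
h^2(k'^2W^0_{k,m}-\lambda_{m'}^2)=\pi^2k'^2/k^2+h^2k'^2\big(\lambda_m^2/k^2-\lambda_{m'}^2/k'^2\big).
\]
By Proposition \ref{filter}(ii), for all small $h>0$ this is a zero of $\sigma$ if and only if $(k',m')=(k,m)$. Fix such an $h$, with $t_1<T$ and $W^0_{k,m}>R_1^2$.

On the last cell we take $W=W_*$, larger than $R_1^2$ and than all $\lambda_m^2/k^2$, $m\in\cM$. Set
\[
\beta_{k,n}:=k\,(\lambda_n^2/k^2-W_*)^{1/2},\qquad k\in\cK,\ n\in\NN .
\]
We require that $\sigma(h^2(k^2W_*-\lambda_m^2))\ne0$ for $m\in\cM$, that no $\beta_{k,n}$ vanishes, and that
\begin{equation}\label{gen}
\beta_{k,m}+\beta_{k,n}\ne\pm\beta_{k',m'}\pm\beta_{k',n'}\qquad\mbox{unless }k=k'\mbox{ and }\{m,n\}=\{m',n'\}.
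\end{equation}
To see that this is possible, let $W_*$ vary in an interval containing no $\lambda_n^2/k^2$. There, the functions $(c-W_*)^{1/2}$ with distinct $c$ of this form are analytic and linearly independent, because their branch points differ. So no forbidden equality holds identically, and only countably many values of $W_*$ are excluded.

We separate consecutive cells by atoms of mass $1/\eps$. For $(k,m)\in\cK\times\cM$, let $y$ be the scalar solution in degree $m$ with $y(0)=0$ and $y'(0)=1$. By \eqref{kick} and \eqref{cell}, $(-\eps/k^2)^py(t_1)$ is a smooth function of $\eps$ and of the $W_{k',m'}$, up to $\eps=0$. Its value at $\eps=0$ is
\[
h\,\sigma\big(h^2(k^2W_*-\lambda_m^2)\big)\prod_{k',m'}h\,\sigma\big(h^2(k^2W_{k',m'}-\lambda_m^2)\big).
\]
These $p$ functions vanish at $W^0$, with a diagonal invertible Jacobian matrix. By the implicit function theorem, we can fix $\eps>0$ and constants $W_{k,m}$ for which all the $y(t_1)$ vanish and the Jacobian matrix remains invertible.

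For this medium, let $\phi_{k,n}$ be the solution in degree $n$ with $\phi_{k,n}(t_1)=0$ and $\phi_{k,n}'(t_1)=-1$. By construction, $\phi_{k,m}(0)=0$ for $m\in\cM$. In the last cell,
\begin{equation}\label{phi}
\phi_{k,n}(t)=\sinh\big(\beta_{k,n}(t_1-t)\big)/\beta_{k,n}.
\end{equation}
Given a basis $(f^k_a)$ of $\cV_k$, the column vector of solutions with data $(0,f_a^k)$ is
\[
y^k(t)=\sum_{m\in\cM}\phi_{k,m}(t)\,G^k_m,\qquad G_m^k:=\big(\Pi_mf^k_a/\phi_{k,m}'(0)\big)_a\in\cH_m^{\ell_k}.
\]
Set $g^k:=\sum_mG_m^k=-\partial_ty^k(t_1)$, and choose the basis so that the components of $g^k$ are orthonormal. Proposition \ref{filter}(i) says that
\begin{equation}\label{span}
\mbox{the vectors $G^k_m(z)$, $m\in\cM$, span $\CC^{\ell_k}$ for every $z\in\CC^d\setminus\{0\}$.}
\end{equation}
In particular, the maximal minors of the matrix with columns $G^k_m$ have no common zero on the complex quadric $z\cdot z=1$. Using Hilbert's Nullstellensatz and Cramer's rule, and taking real parts, we obtain real polynomial column vectors $b_m^k$ such that
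\begin{equation}\label{bez}
\sum_{m\in\cM}G_m^k(b_m^k)^\top=\sum_{m\in\cM}b_m^k(G_m^k)^\top=\Id\qquad\mbox{on }\Sp .
\end{equation}

\subsection{The linearised problem}

Let $I$ be an open interval whose closure lies in the interior of the last cell. For $t\in I$ and $f\in X$, add to the medium the atom $w\delta_t$, where $w=e^{(t-t_1)\Lambda}f$. Note that $f\mapsto w$ is an isomorphism from $X$ onto $X_{T-t}$. Taking the Wronskian with $\phi_{k,n}$ in \eqref{kick}, we find that $y^k(t_1)$ changes by $-k^2(L_tf)^k$, where
\[
(L_tf)^k:=\sum_n\phi_{k,n}(t)\,\Pi_n\big(y^k(t)\,e^{(t-t_1)\Lambda}f\big),\qquad L_t:X\to\mathbf Y .
\]

\begin{lemma}\label{onto}
There are $\tau_1,\dots,\tau_J\in I$ such that $\mathbf Y=\sum_jL_{\tau_j}X+\{(\Theta_kg^k)_k\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: finite codimension.} By \eqref{phi}, $(1+n)\phi_{k,n}(t)e^{-\lambda_n(t_1-t)}\to1/2$ as $n\to\infty$. A multiplier which tends to zero with the degree is compact on $X$. So, up to a compact operator,
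\[
2(1+N)(L_tf)^k=\sum_{m\in\cM}\ \sum_{|l|\le m}\phi_{k,m}(t)\,e^{l(t_1-t)}\sum_n\Pi_{n+l}(G_m^k\,\Pi_nf).
\]
For $m\in\cM$, the $\phi_{k,m}$ are sine functions on $I$, and their frequencies are distinct by \eqref{gen}. Hence the finitely many functions $\phi_{k,m}(t)e^{l(t_1-t)}$ are linearly independent on $I$. Given $(k,m)$, there is therefore a finite linear combination of point evaluations which equals $1$ on all those with indices $(k,m)$, and $0$ on the others.

The corresponding combination of the operators $2(1+N)L_t$ is, up to a compact operator, $f\mapsto G_m^kf$ in the component $k$ and zero in the other components. By \eqref{bez}, the map $(f_m)\mapsto\sum_mG_m^kf_m$ is onto $X^{\ell_k}$. A compact perturbation of a surjection has closed range of finite codimension. So the sum of finitely many of the ranges $L_tX$ contains a closed subspace of $\mathbf Y$ of finite codimension.

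\emph{Step 2: the annihilator.} It remains to show that a continuous functional on $\mathbf Y$ is zero if it vanishes on all the $L_tX$, $t\in I$, and on all the $(\Theta_kg^k)_k$. On polynomials, which are dense, the functional has the form $\sum_{k,n}\langle\Phi_n^k,\cdot\rangle$ with $\Phi_n^k\in\cH_n^{\ell_k}$. For each spherical harmonic $f$, we obtain the finite sum
\[
\sum_{k,m,n}\phi_{k,m}(t)\,\phi_{k,n}(t)\,\langle G_m^k\cdot\Phi_n^k,f\rangle=0,\qquad t\in I .
\]
By \eqref{gen} and \eqref{phi}, the products $\phi_{k,m}\phi_{k,n}$, indexed by $k$ and by the unordered pair $\{m,n\}$, are linearly independent on $I$. We fix $k$, drop it from the notation and set $G_n=0$ for $n\notin\cM$. Then
\begin{equation}\label{syz}
G_m\cdot\Phi_n+G_n\cdot\Phi_m=0\quad\mbox{on }\Sp,\qquad m,n\in\NN .
\end{equation}
From \eqref{bez} and \eqref{syz}, we deduce that
\[
\Phi_n=\sum_mb_m(G_m\cdot\Phi_n)=C\,G_n,\qquad\mbox{where }C:=-\sum_mb_m\Phi_m^\top .
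\]
Inserting this in \eqref{syz} and using \eqref{span}, we see that the polynomial matrix $C$ is antisymmetric on $\Sp$.

We claim that $C$ is constant on $\Sp$. Suppose that its highest non-zero harmonic component $C_l$ has degree $l\ge1$. Since $CG_n=\Phi_n$ has degree $n$, we have $\Pi_{n+l}(C_lG_n)=0$. Thus the homogeneous polynomial $C_lG_n$ is divisible by $z\cdot z$, for every $n$. By \eqref{span}, $C_l$ vanishes on the cone $z\cdot z=0$. As $z\cdot z$ has no repeated factor, it divides $C_l$. But a harmonic polynomial divisible by $z\cdot z$ is zero, a contradiction.

Hence the functional is $\sum_k\langle C_kg^k,\cdot\rangle$, with constant antisymmetric matrices $C_k$. It vanishes on $(C_kg^k)_k$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
By Lemma \ref{onto}, all the conclusions hold for the radial medium above, if we take as variables the atoms $w_j\delta_{\tau_j}$ with $w_j\in X_{T-\tau_j}$. To obtain ideal media, we add the radial atoms $\gamma_0\delta_{\tau_j}$, with $\gamma_0>0$ small. Using the invertible Jacobian matrix, we adjust the $W_{k,m}$ so that $y^k(t_1)=0$ still holds. As $\gamma_0\to0$, Lemma \ref{radial} shows that $\partial_ty^k(t_1)\to-g^k$ and that the differential with respect to $(w_j)$ converges in norm. Surjectivity is an open condition. It suffices to fix $\gamma_0$ small and to write $w_j=\gamma_0\psi_j$.
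\end{proof}

\section{Construction of the coating}\label{s5}

\subsection{Shielding the inclusion}

Since there are no compactly supported solutions, each Dirichlet eigenvalue of \eqref{aniso} in $B_r$, $r>R_0$, decreases strictly with $r$. We can thus choose $t_1$ in Proposition \ref{res} so that, for all $k\in\cK$, the Dirichlet problem in $B_{r(t_1)}$ is well posed both for $(A,q)$ and for $(\Id,1)$. We often omit the index $k$ below.

A datum $(y,y')\in E_{t_1}$ extends to a solution for $(A,q)$ in this ball if and only if
\begin{equation}\label{match}
y'+\mathcal Dy=0,
\end{equation}
where $\mathcal D$ is the Dirichlet-to-Neumann operator written in the variables of \eqref{ode}. This operator is real and symmetric. For the background medium it is an operator $\mathcal D^0$ which acts in degree $n$ by a number $\lambda_n+o(1)$.

Let $\mathcal S:=\mathcal D-\mathcal D^0$. The difference of the two solutions with trace $y$ vanishes on $\partial B_{r(t_1)}$. It solves the Helmholtz equation down to a radius smaller than some $R_0'<R_0$. Interior estimates on $\partial B_{R_0'}$ and separation of variables give
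\[
\|\Pi_n\mathcal Sy\|_{\mathrm H^d(\Sp)}\le C(1+n)\big(R_0'/r(t_1)\big)^n\|y\|_X .
\]
So $\mathcal S$ is bounded from $X$ to $X_{\tau'}$ for some $\tau'>T-t_1$.

The mirror is the radial atom $\gamma\delta_{t_1}$, with $\gamma$ large. Let $\mathcal B$ act in degree $n$ by $\mathrm{Re}\,\beta_{k,n}=\lambda_n+o(1)$, and set
\[
\mathcal R_\gamma:=(k^2\gamma-\mathcal D^0-\mathcal B)^{-1}.
\]

\begin{lemma}\label{mirror}
There is a sequence $\gamma\to+\infty$ along which, for all $k\in\cK$, the operator $\mathcal R_\gamma:X\to Y$ is well defined and bounded, and tends to zero in $\mathcal L(X_{\tau'},Y)$ for every $\tau'>T-t_1$.
\end{lemma}

\begin{proof}
We require that $\mathrm{dist}(k^2\gamma,\mathbb Z)\ge1/(4|\cK|)$ for all $k\in\cK$. Each $k$ excludes a set of values of $\gamma$ of density $1/(2|\cK|)$, so arbitrarily large values remain. The eigenvalues of $\mathcal D^0+\mathcal B$ are $2\lambda_n+o(1)$, and $2\lambda_n\in\mathbb Z$. Hence the eigenvalues of $\mathcal R_\gamma$ are bounded uniformly in $n$ and in large admissible $\gamma$. They are $O(1/n)$ for fixed $\gamma$, and they tend to zero with $1/\gamma$ for fixed $n$. The lemma follows.
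\end{proof}

For a datum $(y,y')\in E_{t_1}$ taken after the mirror, define
\begin{equation}\label{defF}
v:=y'+k^2\gamma y-\mathcal By+\mathcal Sy,\qquad F:=y-\mathcal R_\gamma v=-\mathcal R_\gamma(y'+\mathcal Dy).
\end{equation}
For fixed $\gamma$, the map $(y,y')\mapsto(v,F)$ is bounded from $E_{t_1}$ to $X\times Y$. Condition \eqref{match} is equivalent to $F=0$. Since $\mathcal B$, $\mathcal S$ and $\mathcal R_\gamma$ are symmetric, two data with zero Wronskian satisfy
\begin{equation}\label{sym}
\langle F_1,v_2\rangle=\langle F_2,v_1\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{ext}}

We use Graves' theorem \cite{Gr} in the following form. Let $\mathcal F_0$ be a $\mathscr C^1$ map between Banach spaces, with $\mathcal F_0(0)=0$ and $d\mathcal F_0(0)$ surjective. Then, for every small ball centred at $0$, each map which is sufficiently close to $\mathcal F_0$ in the $\mathscr C^1$ norm on this ball has a zero in it. Our maps are holomorphic, so $\mathscr C^1$ closeness follows from uniform closeness on a larger complex ball.

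Fix the resonator of Proposition \ref{res}. Fix also a small ball in the variables $(\psi,\Theta)$, on which the matrices with entries
\[
-\big\langle g_a,\ (\partial_t-\mathcal B+\mathcal S)y_b(t_1;\psi)\big\rangle
\]
stay within $1/2$ of the identity. This is possible because $y_b(t_1;0)=0$.

Place a filter from Proposition \ref{filter} on $[t_0,0]$, with $r(t_0)<R_1$, then the resonator on $[0,t_1]$, and then the mirror. We obtain a family of ideal media on $[t_0,t_1]$ whose non-radial atoms are interior. Only the atoms $\psi$ of the resonator are allowed to vary. Transfer to $t_1$ the bases of the $\cU_k$ given by Proposition \ref{filter}(iii). Define $v_a^k$ and $F_a^k$ by \eqref{defF}, and set
\[
\mathcal F(\psi,\Theta):=(F^k-\Theta_kg^k)_{k\in\cK},\qquad H_k:=\big(-\langle g_a^k,v_b^k\rangle\big)_{a,b}.
\]
We now make three choices, in the following order. All estimates are uniform in $\psi$.

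\emph{The filter.} We take it so accurate that the data just before the mirror are as close as we wish, in $E_{t_1}$, to those of the $y_a^k(\cdot\,;\psi)$.

\emph{The mirror.} In \eqref{defF}, $y'+k^2\gamma y$ is the derivative just before the mirror. Hence $y$ and $v$ do not depend on $\gamma$. On some interval $(t_1-\delta,t_1)$ we have $W=W_*$. There, in all large degrees, $(y'-\mathcal By)'=-\mathcal B(y'-\mathcal By)$. So the high components of $y'-\mathcal By$ decrease on this interval, and this function stays bounded in $X_{T-t_1+\delta}$. Together with the bound on $\mathcal S$, this shows that $v$ is bounded in $X_{\tau'}$ for some $\tau'>T-t_1$. By Lemma \ref{mirror}, we can fix $\gamma$ so that $\mathcal R_\gamma v$ is as small as we wish in $Y$.

\emph{The material.} We replace the ideal media by the indices $q_\psi$ of Proposition \ref{thick}, either smooth or homogeneous with any large $q_0$. We redefine $\mathcal F$ and $H_k$ with $\tilde U_k$ in place of $U_k$. Since the filter and $\gamma$ are now fixed, this changes them by arbitrarily small amounts.

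After these choices, $\mathcal F$ is as close to $\mathcal F_0$ as Graves' theorem requires, and $\|H_k-\Id\|<1$ on our ball. We obtain real $\psi$ and $\Theta$ such that $F^k=\Theta_kg^k$ for all $k\in\cK$.

By \eqref{flux}, the transferred data have zero Wronskians. So \eqref{sym} shows that the matrix $\Theta_kH_k$ is symmetric. As $\Theta_k$ is antisymmetric, this reads
\[
2\Theta_k=\Theta_k(\Id-H_k)+(\Id-H_k)^\top\Theta_k .
\]
Since $\|H_k-\Id\|<1$, we get $\Theta_k=0$. Thus $F^k=0$, and \eqref{match} holds for every element of every $\cU_k$.

Set $c=q_\psi-1$ for $t_0<t<t_1$ and $c=0$ elsewhere. Each $u\in\cU_k$ continues through the coating by Proposition \ref{thick}, and then into $B_{r(t_1)}$ by \eqref{match}. This proves Theorem \ref{ext}, and with it Theorem \ref{main}. \qed

\begin{remark}
The inclusion enters the proof only through $\mathcal D$. The theorems therefore also hold for sound-soft and sound-hard Lipschitz obstacles with connected exterior. They fail for absorbing inclusions, since a wave which loses energy cannot have a zero scattered field. By the uniqueness results quoted in the introduction, the finite family cannot be replaced by the family of all plane waves.
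\end{remark}

\begin{remark}
The coating depends on the inclusion and on the incident fields, and it is strongly resonant. The proof gives no explicit bound on $q_0$ or on the number of shells. We do not know whether Theorem \ref{main} holds for an index $q_0>1$ fixed in advance, if $R_1$ is allowed to be large.
\end{remark}

\end{document}
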